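\documentclass[12pt]{amsart}

\title{Global $L$-smooth factorization for $F$-finite schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{con}[defi]{Construction}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
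\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\begin{abstract}
Blickle and Fink proved that every map of Noetherian $F$-finite rings is an $L$-smooth map followed by a surjection. We extend their theorem to schemes. A morphism $X\to Y$ of Noetherian $F$-finite schemes is a closed immersion followed by an $L$-smooth morphism whenever $X$ is projective over a Noetherian $F$-finite ring. The same holds if $X$ has an ample family of line bundles and $X$ and $Y$ are of finite type over two such rings, which need not be related. The latter case rests on a finiteness theorem: over a Noetherian $F$-finite ring, $F$-finite subalgebras of finitely generated algebras are finitely generated.

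We also show that an ample line bundle alone does not guarantee a factorization, even for regular schemes of dimension one, and we construct a quasi-affine Noetherian $F$-finite scheme that embeds into no regular scheme.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gabber \cite[Remark 13.6]{Gab04}, a Noetherian $F$-finite $\FF_p$-algebra can be presented as a quotient of a regular one. Blickle and Fink \cite[Theorem 1.1]{BF25} established the relative statement. They call a map \emph{$L$-smooth} if its cotangent complex is a finite projective module in degree zero, and they factor every map of Noetherian $F$-finite rings into an $L$-smooth map and a surjection, with a Noetherian $F$-finite ring in the middle. Fink \cite{Fin25} refined this result by means of relatively perfect maps and extended it to animated rings.

These results concern affine schemes. The rings they produce are completions or inverse limits, whose formation does not commute with localization, so they cannot simply be glued. For morphisms of finite type the global picture is well understood: an ample line bundle on the source, or just an ample family, provides a closed immersion into a smooth scheme over the target \cite{Hau02,BS03,Zan20}. The purpose of this article is to find out how much of this survives for morphisms that are not of finite type.

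By an \emph{$L$-smooth factorization} of a morphism $f:X\to Y$ of Noetherian $F$-finite schemes we mean a commutative diagram
\[
\begin{tikzcd}
 & T \arrow[rd,"g"] & \\
X \arrow[ru,hook,"i"] \arrow[rr,"f"] & & Y
\end{tikzcd}
\]
where $T$ is a Noetherian $F$-finite scheme, $i$ is a closed immersion, and $g$ is $L$-smooth. Our main result combines Theorems \ref{thm:family} and \ref{thm:projective} below.

\begin{thm}\label{intro:main}
Let $f:X\to Y$ be a morphism of Noetherian $F$-finite schemes, and suppose that $X$ is of finite type over some Noetherian $F$-finite ring $A$. Then $f$ has an $L$-smooth factorization in each of the following cases:
\begin{enumerate}
\item $X$ has an ample family of line bundles, and $Y$ is of finite type over some $F$-finite ring $R$.
\item $X$ is projective over $A$, and $Y$ is arbitrary.
\end{enumerate}
\end{thm}

No compatibility between $A$, $R$ and $f$ is required, and $R$ need not be Noetherian. Each case contains the theorem of Blickle and Fink. In particular, if two schemes are quasi-projective over Noetherian $F$-finite rings, then every morphism of abstract schemes between them has an $L$-smooth factorization.

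One might hope that an ample line bundle on $X$ is the only hypothesis needed. This is false, and it remains false for regular schemes; see Theorems \ref{thm:node} and \ref{thm:dedekind}.

\begin{thm}\label{intro:counter}
For every prime $p$ there are one-dimensional quasi-affine Noetherian $F$-finite $\FF_p$-schemes $X_1$ and $X_2$ with the following properties:
\begin{enumerate}
\item $X_1$ is regular except for one node, and has no closed immersion into a regular scheme, $F$-finite or not.
\item $X_2$ is regular and open in the spectrum of an $F$-finite ring, but the morphism $X_2\to\spec\FF_p[[s]]$ given by $s\mapsto0$ has no $L$-smooth factorization.
\end{enumerate}
\end{thm}

Thus Gabber's theorem itself fails for quasi-affine schemes, and the ring $A$ in Theorem \ref{intro:main}(1), unlike $R$, has to be Noetherian. We do not know whether the hypothesis on $Y$ in that case can be removed.

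The main step towards Theorem \ref{intro:main}(1) is a criterion in the spirit of Hilbert's fourteenth problem; see Theorem \ref{thm:fg}.

\begin{thm}\label{intro:fg}
Let $A$ be a Noetherian $F$-finite ring. A subalgebra of a finitely generated $A$-algebra is finitely generated if and only if it is $F$-finite.
\end{thm}

It is essential for our application that the subalgebra is not assumed Noetherian. The closest earlier results that we know are those of Datta and Smith \cite{DS16} and Datta \cite{Dat17}, by which an $F$-finite valuation ring birationally dominating a Noetherian $F$-finite local domain is Noetherian.

\subsection*{Notation and Conventions}
All rings and schemes are over $\FF_p$, as are unadorned products and modules of differentials. An $F$-finite ring is not assumed Noetherian. The letter $q$ denotes a power of $p$, and for a ring $D$ we write $D^q$ for its subring of $q$-th powers. Line bundles $L_1,\dots,L_r$ form an \emph{ample family} on $X$ if the affine open sets of the form $X_s$, with $s$ a section of some $L^d=\bigotimes_j L_j^{\otimes d_j}$, form a basis of the topology.

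The following facts are used throughout.
\begin{enumerate}
\item[(F1)] Noetherian $F$-finite rings are excellent \cite{Kun76}. They are stable under localization, completion and extensions of finite type. A Noetherian ring that is complete along an ideal with $F$-finite quotient is $F$-finite.
\item[(F2)] For a map of Noetherian $F$-finite rings, being $L$-smooth, regular, or formally smooth are equivalent conditions \cite[Section 2]{BF25}.
\item[(F3)] If $D$ is regular and $F$-finite, then $\Omega_D$ is finite projective. If $dx_1,\dots,dx_n$ is a basis of it, then $x$ is a $p$-basis of $D$ \cite[Section 2.1]{BBST}. Each $h\in D$ is then uniquely a sum $\sum_\alpha x^\alpha h_\alpha^q$ with $0\le\alpha_i<q$. We call the $h_\alpha$ the \emph{components of level $q$} of $h$.
\item[(F4)] Every $F$-finite ring $R$ is a quotient of an $F$-finite ring $R'$ that is formally \'etale over some $\FF_p[x_1,\dots,x_n]$. If $R$ is Noetherian, then $R'$ can be taken Noetherian and regular. See \cite[Remark 13.6]{Gab04} and \cite[Corollary C and the discussion after it]{Fin25}.
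\end{enumerate}

\subsection*{Outline}
Section 2 contains the proof of Theorem \ref{intro:fg}. In Section 3 we use it to reduce Theorem \ref{intro:main}(1) to morphisms of finite type. Section 4 treats projective $X$, by modifying the formal neighborhood of the graph of $f$ so that it can be algebraized. The two examples are constructed in Section 5.

\section{Finite generation of $F$-finite subalgebras}

We study birational extensions $D\subset C$ with $C=D[C^p]$. The aim is to show that such an extension is a local isomorphism when $D$ is normal. We begin with the regular case.

\begin{lem}\label{lem:regular}
Let $(D,\fm)$ be an $F$-finite regular local ring, and let $D\subset C\subset\Frac D$ be a ring with $C=D[C^p]$ and $\fm C\ne C$. Then $C=D$.
\end{lem}

\begin{proof}
Fix a $p$-basis $x$ of $D$. It is also a $p$-basis of $\Frac D$. Since $C=\sum_\alpha x^\alpha C^p$, the components of level $p$ of an element of $C$ lie in $C$.

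Let $0\ne b\in D$, and consider the finite $D$-module $M=C\cap b^{-1}D$. If $h\in M$ has components $h_\alpha$, then $b^ph\in D$ has components $bh_\alpha$. Hence $h_\alpha\in M$. The equation $h=\sum x^\alpha h_\alpha^p$ now shows that $\Omega_{D[M]/D}=0$. So the finitely generated $D$-algebra $D[M]$ is unramified, and in particular quasi-finite. As $D$ is normal, Zariski's main theorem implies that $\spec D[M]\to\spec D$ is an open immersion. Its image contains $\fm$, so $D[M]=D$. Every element of $C$ lies in $M$ for some $b$, which proves the lemma.
\end{proof}

To pass to normal rings we use Gabber's weak local uniformization theorem \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO14}: a quasi-excellent Noetherian scheme has a covering by regular schemes in the alteration topology. Such a covering of an integral scheme is refined by a Zariski covering of a proper alteration \cite[Expos\'e II, Section 3]{ILO14}. The valuative criterion of properness therefore gives the following form of the theorem.

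\begin{thm}[Gabber]\label{thm:gabber}
Let $D$ be an excellent domain and $V\supset D$ a valuation ring of $\Frac D$. There are a valuation ring $V'$ dominating $V$ and a regular local ring $D\subset D'\subset V'$ which is essentially of finite type over $D$ and dominated by $V'$.
\end{thm}

\begin{prop}\label{prop:normal}
Let $(D,\fm)$ be a normal Noetherian $F$-finite local domain, and let $D\subset C\subset\Frac D$ be a ring with $C=D[C^p]$ and $\fm C\ne C$. Then $C=D$.
\end{prop}

\begin{proof}
Put $K=\Frac D$. Choose a valuation ring $V\supset C$ of $K$ with $\fm V\ne V$, and let $(D',\fm')\subset V'$ be as in Theorem \ref{thm:gabber}. Then $D\to D'$ is local. Lemma \ref{lem:regular} applies to $D'\subset D'[C]$, because $D'[C]\subset V'$. We conclude that $C\subset D'$.

We claim that $\widehat D\to\widehat{D'}$ is injective. By excellence, $\widehat D$ is a normal domain. The ring $H=D'\otimes_D\widehat D$ is Noetherian, being essentially of finite type over $\widehat D$. Its $\fm'$-adic completion is $\widehat{D'}$, which is therefore flat over $H$. Moreover $H$ embeds into $\Frac(D')\otimes_K(K\otimes_D\widehat D)$, which is torsion-free over $\widehat D$. Thus nonzero elements of $\widehat D$ are nonzerodivisors on $H$, and hence on $\widehat{D'}$. This proves the claim.

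Let $k=D/\fm$, and let $k_1\subset D'/\fm'$ be the subfield generated by the image of $C$. It is finitely generated over $k$ and satisfies $k_1=k(k_1^p)$, so it is finite and separable over $k$. Let $D_1$ be the finite \'etale local $\widehat D$-algebra with residue field $k_1$. It is a normal domain, and Hensel's lemma gives a $\widehat D$-algebra map $D_1\to\widehat{D'}$ inducing the inclusion of $k_1$. This map is injective, since $D_1$ is integral over $\widehat D$ and the kernel meets $\widehat D$ in zero.

Write $\fn$ for the maximal ideal of $\widehat{D'}$. By the choice of $k_1$ we have $C\subset D_1+\fn$. Therefore
\[
C=D[C^q]\subset D_1+\fn^q\qquad\text{for all }q.
\]
If $a/b\in C$ with $a,b\in D$, it follows that $a\in bD_1+(\fn^q\cap D_1)$. The ideals $\fn^q\cap D_1$ of the complete local ring $D_1$ have zero intersection, so by Chevalley's lemma they tend to zero in the maximal-adic topology. Hence $a\in bD_1\cap D=bD$, where the equality holds by faithful flatness.
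\end{proof}

\begin{thm}\label{thm:fg}
Let $A$ be a Noetherian $F$-finite ring, $B$ a finitely generated $A$-algebra, and $C\subset B$ an $A$-subalgebra. Then $C$ is finitely generated over $A$ if and only if it is $F$-finite.
\end{thm}

\begin{proof}
Necessity is part of (F1). Assume that $C$ is $F$-finite. Then there is a finitely generated $A$-subalgebra $D\subset C$ with $C=D[C^p]$, and so $C=D[C^q]$ for all $q$. This persists when $D$ is enlarged.

We first reduce to the case where $B$ is a domain. Granting that case, we can enlarge $D$ so that $D$ and $C$ have the same image in $B/\fp$ for each minimal prime $\fp$ of $B$. The image of $C$ in $B_{\mathrm{red}}$ is then a finite $D$-module. After a further enlargement, $C=D+N$ with $N$ the intersection of $C$ and the nilradical of $B$. For large $q$ we get $C^q\subset D$, and hence $C=D$.

Now let $B$ be a domain. A subextension of a finitely generated field extension is finitely generated, so we may assume $\Frac D=\Frac C$. By generic freeness, $B[1/g]$ is faithfully flat over $D[1/g]$ for some $0\ne g\in D$. This gives $C\subset B[1/g]\cap\Frac D=D[1/g]$. The normalization $D^\nu$ is finite over $D$, so $D^\nu[C]$ is finite over $C$. By the Artin--Tate lemma it suffices to prove that $D^\nu[C]$ is finitely generated. We may thus forget $B$ and assume that $D$ is normal, with $D\subset C=D[C^p]\subset D[1/g]$.

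Let $\fp_1,\dots,\fp_r$ be the height one primes of $D$ with $C\not\subset D_{\fp_j}$. They contain $g$, which is why they are finite in number. Let $\mathfrak a$ be their intersection. If $\fp$ is the contraction of a prime of $C$, then Proposition \ref{prop:normal} applied to $D_\fp\subset C\otimes_DD_\fp$ shows that $C\subset D_\fp$. Such a $\fp$ contains none of the $\fp_j$. Consequently $\mathfrak aC=C$.

Write $1=\sum a_ic_i$ with $0\ne a_i\in\mathfrak a$ and $c_i\in C$, and let $D_2\subset C$ be the $D$-algebra generated by the $c_i$. By normality, $C\subset D[1/a_i]$, so $D_2[1/a_i]=C[1/a_i]$ for each $i$. The $a_i$ generate the unit ideal of $D_2$, and therefore $C=D_2$.
\end{proof}

\section{The factorization for schemes with an ample family}

We need the affine factorization of \cite{BF25,Fin25} in a form in which the middle ring is Noetherian even if the source is not.

\begin{lem}\label{lem:affine}
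Let $R\to S$ be a map of $F$-finite rings with $S$ Noetherian. It factors as $R\to Q\to S$, where $Q$ is Noetherian, $F$-finite and formally smooth over $R$, and $Q\to S$ is surjective.
\end{lem}

\begin{proof}
By (F4), there are surjections $R'\to R$ and $S'\to S$, with $R'$ formally \'etale over $P=\FF_p[x_1,\dots,x_n]$ and $S'$ regular and $F$-finite. Let $Q'$ be the completion of $S'\otimes P$ along the kernel of the induced map to $S$. It is Noetherian, $F$-finite and formally smooth over $P$, by (F1) and (F2). Since $Q'$ is complete, $R'\to S$ lifts to a $P$-algebra map $R'\to Q'$. This map is formally smooth, because $R'$ is formally unramified over $P$. Take $Q=Q'\otimes_{R'}R$.
\end{proof}

The next statement involves no line bundles.

\begin{prop}\label{prop:reduction}
Let $X$ be of finite type over a Noetherian $F$-finite ring $A$, and let $Y$ be a Noetherian scheme of finite type over an $F$-finite ring $R$. Every morphism $f:X\to Y$ factors as
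\[
X\longrightarrow Y'\longrightarrow Y,
\]
where $Y'$ is Noetherian and $F$-finite, $X\to Y'$ is of finite type, and $Y'\to Y$ is affine and $L$-smooth.
\end{prop}

\begin{proof}
Let $S$ be the image of the map $A\otimes R\to\Gamma(X,\cO_X)$ determined by the structure morphisms and $f$. It is $F$-finite. If $X=\bigcup U_i$ is a finite affine open covering, then $S$ is a subalgebra of the finitely generated $A$-algebra $\prod_i\Gamma(U_i,\cO_X)$. By Theorem \ref{thm:fg}, $S$ is Noetherian.

Apply Lemma \ref{lem:affine} to $R\to S$, and put $Y'=Y\times_{\spec R}\spec Q$. This scheme is of finite type over $Q$, hence Noetherian and $F$-finite. It is formally smooth over $Y$, hence $L$-smooth by (F2). The morphisms $f$ and $X\to\spec S\to\spec Q$ define $X\to Y'$. Since $X$ is of finite type over $A$, it is of finite type over $S$, thus over $Q$, and thus over $Y'$.
\end{proof}

What remains is a problem of finite type. The following lemma is a version of the embedding theorems of Hausen \cite{Hau02}, Brenner and Schr\"oer \cite{BS03}, and Zanchetta \cite{Zan20}. We recall their argument, since our base is not affine.

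\begin{lem}\label{lem:embedding}
Let $X\to Y'$ be a morphism of finite type between Noetherian schemes. If $X$ has an ample family, then there is an immersion $X\to W\times Y'$ over $Y'$, where $W$ is a smooth $\FF_p$-scheme of finite type with affine diagonal.
\end{lem}

\begin{proof}
Let $L_1,\dots,L_r$ be an ample family and $\Gamma=\bigoplus_{d\in\ZZ^r}\Gamma(X,L^d)$. Cover $X$ by finitely many affine opens $U_i=X_{s_i}$, with $s_i\in\Gamma$ homogeneous, such that all $L_j$ are trivial on $U_i$ and $U_i$ maps into an affine open $V_i\subset Y'$. We have $\Gamma[1/s_i]=\bigoplus_d\Gamma(U_i,L^d)$. Write a generator of $L_j|_{U_i}$ as $v_{ij}/s_i^N$, and write finitely many generators of $\cO(U_i)$ over $\cO(V_i)$ as $a_{ik}/s_i^N$.

Let $P\to\Gamma$ be the map from the $\ZZ^r$-graded polynomial ring over $\FF_p$ with one variable for each $s_i$, $v_{ij}$ and $a_{ik}$. Let $m_i$ be the product of the variables for $s_i,v_{i1},\dots,v_{ir}$. Then $P[1/m_i]$ has a unit in every degree. It is therefore a Laurent polynomial ring over its degree zero part, and the spectrum $W_i$ of that part is smooth. Glue the $W_i$ along the principal open subsets $\spec P[1/m_im_j]_0$. The resulting scheme $W$ has affine diagonal, and $P\to\Gamma$ induces a morphism $X\to W$ under which $W_i$ has preimage $U_i$. By the choice of the $a_{ik}$, each $U_i\to W_i\times V_i$ is a closed immersion. So $X$ is closed in the open subscheme $\bigcup_iW_i\times V_i$ of $W\times Y'$.
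\end{proof}

\begin{thm}\label{thm:family}
Let $f:X\to Y$ be as in Proposition \ref{prop:reduction}. If $X$ has an ample family, then $f$ has an $L$-smooth factorization $X\to T\to Y$ in which $T\to Y$ has affine diagonal.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:embedding} to the morphism $X\to Y'$ of Proposition \ref{prop:reduction}, and let $T\subset W\times Y'$ be an open subscheme in which $X$ is closed. Both $T\to Y'$ and $Y'\to Y$ are $L$-smooth with affine diagonal, and so is their composite.
\end{proof}

Over a regular target, the ample family is also necessary.

\begin{cor}
Let $f:X\to Y$ be as in Proposition \ref{prop:reduction}, and assume that $Y$ is regular with affine diagonal. Then $f$ has an $L$-smooth factorization through a scheme with affine diagonal if and only if $X$ has an ample family.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:family}. Conversely, the middle term $T$ of such a factorization is regular with affine diagonal. The complement of a dense affine open of $T$ is then the support of a Cartier divisor, so $T$ has an ample family; see \cite[Section 1]{BS03}. It restricts to an ample family on $X$.
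\end{proof}

\section{The factorization for projective schemes}

In this section $X$ is projective over a Noetherian $F$-finite ring $A$, and $f:X\to Y$ is a morphism to an arbitrary Noetherian $F$-finite scheme. By (F4) we may assume that $A$ is regular. Fix a closed immersion $X\subset\PP^n_A$. We start by completing along the graph of $f$, as is done for rings in \cite[Section 3]{BF25}.

\begin{con}\label{con:graph}
Put $Z=\PP^n_A\times Y$. This scheme need not be Noetherian, but its local rings are formally smooth over those of $Y$. The graph of $f$ gives an immersion $X\to X\times Y\to Z$. Its conormal sheaf $N$ is an extension of $f^*\Omega_Y$ by a quotient of the conormal sheaf of $X\subset\PP^n_A$, so it is coherent. By \cite[I, 10.6.3 and 10.6.4]{EGA}, the infinitesimal neighborhoods of $X$ in $Z$ form a Noetherian formal scheme $\fZ$, in which they are cut out by the powers of an ideal of definition $\cI$ with $\cI/\cI^2=N$.

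Let $L$ be the pullback of $\cO(1)$ to $\fZ$, with its generating sections $x_0,\dots,x_n$. The loci $U_i=\{x_i\ne0\}$ form an affine open covering. Finally, put
\[
G=\bigoplus_{k\ge0}G_k,\qquad G_k=\cI^{k+1}/\cI^{k+2}.
\]
This is a finitely generated graded module over $\sym N$.
\end{con}

We will add formal variables to $\fZ$ in such a way that the ideal of $X$ becomes generated by global functions. The obstructions are controlled by the following uniform bound.

\begin{lem}\label{lem:resolution}
There is an integer $b\ge0$ with the following property. For every surjection $E\to N$ from a vector bundle on $X$, the graded $\sym E$-module $G$ has a resolution by finite sums of modules $L^a\otimes(\sym E)(-j)$, where $j\le b$ in homological degrees at most $n$.
\end{lem}

\begin{proof}
For a finitely generated graded $\sym E$-module $M$, let
\[
\reg M=\sup\{l+k: H^l_+(M)_k\ne0\},
\]
where $H^l_+$ is local cohomology along the irrelevant ideal, computed on each $U_i$. This quantity is less than $+\infty$, and $M$ is generated in degrees at most $\reg M$ \cite[Chapter 16]{BrS13}. The value $\reg G$ can be computed over $\sym N$, so it does not depend on $E$.

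If $\reg M\le\rho$, then by ampleness $M$ is a quotient of a finite sum of modules $L^a\otimes(\sym E)(-j)$ with $j\le\rho$. That sum has regularity at most $\rho$, so the kernel has regularity at most $\rho+1$. Thus $b=\max(0,\reg G)+n$ works.
\end{proof}

\begin{prop}\label{prop:formal}
There is a Noetherian formal scheme $\fT$ over $\fZ$, with an ideal of definition $\fm$ cutting out $X$, such that:
\begin{enumerate}
\item over each $U_i$ we have $\cO_\fT\cong\cO_\fZ[[u_1,\dots,u_r]]$ as $\cO_\fZ$-algebras, with $\fm=(\cI,u_1,\dots,u_r)$;
\item $\fm$ is generated by finitely many global sections.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b$ be as in Lemma \ref{lem:resolution}. As $L$ is ample on each infinitesimal neighborhood of $X$, there is a surjection
\[
\bar\sigma:E=(L^{-d})^{\oplus s}\longrightarrow\cI/\cI^{b+2}
\]
with $d\ge0$. For $m>0$, let $E'=(L^m)^{\oplus s(n+1)}$, and let $\varphi:E\to E'$ be the sum of $s$ copies of $(x_0^{m+d},\dots,x_n^{m+d})$. We view $E$ and $E'$ as bundles on $\fZ$, and use the same letters for their restrictions to $X$. On each $U_i$, the map $\varphi$ is a split injection of free modules with free cokernel. In particular $\sym E\to\sym E'$ is flat.

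On $X$, put $G'=G\otimes_{\sym E}\sym E'$. Fix a resolution of $G$ as in Lemma \ref{lem:resolution}; it does not depend on $m$. For $k>b$, it yields a resolution of $L^d\otimes G'_k$ whose terms in degrees at most $n$ are sums of line bundles $L^{a+d+m(k-j)}$, with $k-j\ge1$ and $a$ in a fixed finite set. By Serre vanishing, and since coherent cohomology of $X$ vanishes above degree $n$, we can fix $m$ so large that
\begin{equation}\label{eq:vanishing}
H^1(X,L^d\otimes G'_k)=0\qquad\text{for all }k>b.
\end{equation}

Let $\cA=\prod_{k\ge0}\sym^k_{\cO_\fZ}E'$, with its ideals $\fm=(\cI,E')$ and $\cJ=\cI\cA$. We will define $\cO_\fT$ as a quotient of $\cA$. Consider any map $\sigma_i:E|_{U_i}\to\cJ$ that agrees with $\bar\sigma$ in $\cJ/\fm\cJ=N$, and let $\cK_i\subset\cA|_{U_i}$ be the ideal generated by the image of $\sigma_i-\varphi$. Choose a basis $e$ of $E|_{U_i}$, complete $\varphi(e)$ to a basis $(\varphi(e),u)$ of $E'|_{U_i}$, and put $v=\varphi(e)-\sigma_i(e)$. The continuous substitution $(\varphi(e),u)\mapsto(v,u)$ is the identity modulo $\cJ$, so it is an automorphism of $\cA|_{U_i}$. Hence
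\begin{equation}\label{eq:coordinates}
\cA|_{U_i}=\cO_\fZ[[v,u]],\qquad \cK_i=(v),\qquad\fm=(\cI,v,u).
\end{equation}
In these coordinates one sees that $\gr_\fm(\cJ/\cK_i\cJ)$ is the quotient of $\gr_\fm\cJ=G\otimes_{\cO_X}\sym E'$ by the initial forms of $v$. Those forms are $\varphi(e)-\bar\sigma(e)\in E'\oplus N$. We therefore obtain identifications
\begin{equation}\label{eq:graded}
(\cK_i+\fm^k)\cJ\big/(\cK_i+\fm^{k+1})\cJ=G'_k|_{U_i}
\end{equation}
of quotients of $\gr^k_\fm\cJ$.

We now adjust the $\sigma_i$ so that the $\cK_i$ glue. Consider the condition
\[
(*_k)\qquad(\sigma_i-\sigma_j)(E)\subset(\cK_j+\fm^k)\cJ\quad\text{on }U_i\cap U_j,\text{ for all }i,j.
\]
Any lifts $\sigma_i:E|_{U_i}\to\cI$ of $\bar\sigma$ satisfy $(*_{b+1})$. Suppose that $(*_k)$ holds for some $k>b$. Since $\cJ\subset\fm$, the ideals $\cK_i+\fm^{k+1}$ agree on overlaps. By \eqref{eq:graded}, the differences $\sigma_i-\sigma_j$ define a \v Cech cocycle with values in $(L^d\otimes G'_k)^{\oplus s}$. It is a coboundary by \eqref{eq:vanishing}. Lift a bounding cochain to maps $E|_{U_i}\to\fm^k\cJ$, and subtract these from the $\sigma_i$. This does not change $\cK_i+\fm^{k+1}$, and the new maps satisfy $(*_{k+1})$.

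The process converges $\fm$-adically. For the limiting maps, the ideals $\cK_i$ agree on overlaps modulo every power of $\fm$. Coherent ideals are closed, so they glue to an ideal $\cK$. Put $\cO_\fT=\cA/\cK$. Property (1) follows from \eqref{eq:coordinates}. By Nakayama's lemma the image of $\sigma_i$ generates $\cJ$, and $\sigma_i=\varphi$ in $\cO_\fT$. Thus $\fm\cO_\fT$ is generated by the image of $E'$. Since $E'$ is generated by finitely many global sections, (2) follows.
\end{proof}

\begin{thm}\label{thm:projective}
The morphism $f$ has an $L$-smooth factorization $X\to T\to Y$ in which $T$ is projective over a power series ring $A[[\tau_1,\dots,\tau_l]]$.
\end{thm}

\begin{proof}
Take $\fT$ as in Proposition \ref{prop:formal}, and let $T_k\subset\fT$ be defined by $\fm^k$. Global generators of $\fm$ make $\fT$ a formal scheme over $A'=A[[\tau_1,\dots,\tau_l]]$ with $\fm=(\tau)\cO_\fT$. The morphisms $T_k\to\PP^n_{A'/(\tau)^k}$ are closed immersions, since this holds for $k=1$. By Grothendieck's existence theorem \cite[III, 5.1.4 and 5.1.8]{EGA}, $\fT$ is the completion of a closed subscheme $T\subset\PP^n_{A'}$, and $\operatorname{Coh}(T)=\lim_k\operatorname{Coh}(T_k)$. The scheme $T$ is Noetherian and $F$-finite, and contains $X=T_1$ as a closed subscheme.

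By coherent Tannaka duality \cite[Theorem 1.1]{HR19}, morphisms from an excellent scheme $S$ to the Noetherian scheme $Y$ correspond to right exact symmetric monoidal functors $\operatorname{Coh}(Y)\to\operatorname{Coh}(S)$. Applying this to $T$ and the $T_k$, we see that the compatible morphisms $T_k\to Y$ come from a morphism $g:T\to Y$.

Let $x\in X$ and $y=f(x)$. By Proposition \ref{prop:formal}(1), the quotients of $\cO_{T,x}$ by the powers of its maximal ideal are, as $\cO_{Y,y}$-algebras, the quotients of $\cO_{Z,x}[u]$ by the powers of $(\fm_x,u)$. The ring $\cO_{Z,x}[u]$ is formally smooth over $\cO_{Y,y}$. So $\cO_{Y,y}\to\cO_{T,x}$ is formally smooth for the maximal-adic topologies. By Andr\'e's theorem \cite{And74}, a local map of Noetherian local rings with this property and with quasi-excellent source is regular.

Every point of $T$ specializes to a point of $X$, because $T$ is proper over $A'$ and the $\tau_i$ lie in the Jacobson radical of $A'$. Hence $g$ is regular, and it is $L$-smooth by (F2).
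\end{proof}

\section{Morphisms without a factorization}

Both examples rely on the fact that iterated Cartier operators keep pole orders bounded, a principle familiar from Anderson's work \cite{And00}. We also use Cohen's theorem in the following form: in a complete Noetherian local $\FF_p$-algebra, any lift of a $p$-basis of the residue field lies in a unique coefficient field.

\subsection*{A nodal scheme}

\begin{con}\label{con:node}
Let $B=\FF_p[[t,w]]$, let $U$ be its punctured spectrum, and put $K=B[1/t]/(w)=\FF_p((t))$. The fiber product
\[
S=B[1/t]\times_KK[[z]]
\]
is Noetherian and $F$-finite, since both factors are and both surject onto $K$. We write $t,w,z$ for its elements $(t,t)$, $(w,0)$, $(0,z)$. Then $S[1/w]=B[1/tw]$. Define $X_1$ by gluing $\spec S$ and $\spec B[1/w]$ along $\spec B[1/tw]$.

These two charts are the nonvanishing loci of the global functions $t$ and $w$, so $X_1$ is quasi-affine. Its irreducible components are $U$ and $\spec K[[z]]$. They meet in a single point $o$, with complete local ring $K[[w,z]]/(wz)$.
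\end{con}

\begin{thm}\label{thm:node}
The scheme $X_1$ has no closed immersion into a regular scheme.
\end{thm}

\begin{proof}
Suppose that $X_1$ is closed in a regular scheme $T$. After shrinking, $T$ is Noetherian and integral. Lift $t,w,z$ to $\cO_{T,o}$, and choose $y_1,\dots,y_r$ vanishing on $X_1$ such that $w,z,y_1,\dots,y_r$ is a regular system of parameters. With the coefficient field containing $t$, we have $\widehat\cO_{T,o}=K[[w,z,y]]$. By the uniqueness in Cohen's theorem, restriction to the component $\spec K[[z]]$ is given by setting $w=y=0$. Choose $h\in\cO_{T,o}$ whose restriction to this component is
\[
\sum_{e\ge1}t^{-ep^e}z^{p^e-1}.
\]

Let $\fT$ be the completion of $T$ along $U$. If $\spec D\subset T$ is an affine open meeting $U$, and $I\subset D$ is the ideal of $U$, then the $I$-adic completion $\widehat D$ is a regular domain, and it is $F$-finite by (F1). So $\Omega_{\widehat D}$ is finite projective, and equals $\lim_k\Omega_D/I^k\Omega_D$. These modules form a vector bundle on $\fT$ of rank $n=r+3$, with basis $dt,dw,dz,dy_i$ at $o$. Let $\omega$ be its determinant.

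The Cartier operator is an additive map of sheaves $\kappa:\omega\to\omega$ with $\kappa(a^p\theta)=a\kappa(\theta)$. It commutes with passage to $\widehat\cO_{T,o}$, by the functoriality of the inverse Cartier isomorphism. In terms of a $p$-basis $x$, it is given on meromorphic forms by
\[
\kappa\Big(\sum_\alpha x^\alpha a_\alpha^p\cdot\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\Big)=a_0\cdot\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
The identity $\kappa(\theta/\delta)=\kappa(\delta^{p-1}\theta)/\delta$ shows that $\kappa$ preserves $\omega(\Delta)$ for every effective divisor $\Delta$ on $T$.

Choose an effective divisor $\Delta_0$ on $T$, not containing $o$, that bounds the poles of the rational functions $h,t,w,z,y_i$. Let $\Delta$ be the sum of $(2n+1)\Delta_0$ and the divisor of zeros of $twy_1\cdots y_r$. Then
\[
\theta=\frac{dt}{t}\wedge\frac{dw}{w}\wedge dz\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}
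\]
generates $\omega(\Delta)$ at $o$, and $h\theta$ is a global section of $\omega(\Delta)$. Hence every $\kappa^e(h\theta)$ is a global section as well. Over $\widehat\cO_{T,o}$ we have $\kappa^e(h\theta)=h_e\theta$, where $h_e$ is the component of level $p^e$ of $h$ that belongs to the monomial $z^{p^e-1}$. Setting $w=y=0$ and comparing coefficients of $z^{p^e-1}$ gives $h_e(o)=t^{-e}$.

On the other hand, every line bundle on $U$ is trivial, and $\Gamma(U,\cO_U)=B$. The values at $o$ of the global sections of $\omega(\Delta)|_U$ therefore form a cyclic $\FF_p[[t]]$-module. Such a module cannot contain $t^{-e}\theta(o)$ for all $e$.
\end{proof}

In particular, neither $X_1\to\spec\FF_p$ nor the affine morphism $(t,w):X_1\to\mathbb A^2\smallsetminus\{0\}$ has an $L$-smooth factorization.

\subsection*{A regular scheme}

We build the second example by adjoining generic elements inside a power series ring, in the manner of Heitmann \cite{Hei93}.

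Let $V$ be the $\varpi$-adic completion of $\FF_p[\varpi^{1/p^\infty}]$, a perfect valuation ring with residue field $\FF_p$. Put $O=V[[t]]$, a domain with $p$-basis $t$. Let $\rho:O\to\FF_p[[t]]$ be the reduction of coefficients, and let $\fp=\ker\rho$. By Weierstrass preparation, each element of $O\smallsetminus\fp$ is a unit times a \emph{distinguished} polynomial, that is, a monic polynomial reducing to a power of $t$.

Call $g_1,g_2\in O\smallsetminus\fp$ \emph{coprime} if their distinguished polynomials are coprime over $\Frac V$. In that case $(g_1,g_2)O$ contains a power of $\varpi$, and hence also a power of $t$. Monic factors of distinguished polynomials are distinguished. So any $f_1,f_2\in O\smallsetminus\fp$ can be written as $f_i=cg_i$ in $O$, with $g_1,g_2$ coprime.

Call a subfield $K$ of the local ring $O_\fp$ \emph{admissible} if it is countable, contains $t$, and satisfies $K=K^p(t)$. For instance, $\FF_p(t)$ is admissible.

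\begin{lem}\label{lem:generic}
Let $K$ be admissible, $a\in O$ and $b\in O\smallsetminus\fp$. There is $\lambda\in\FF_p[[t]]$ such that some admissible field contains both $K$ and $a+\lambda b$.
\end{lem}

\begin{proof}
The map $\rho$ embeds $K$ into $\FF_p((t))$. Taking components of level $q$ is a homeomorphism from $\FF_p[[t]]$ to a product of $q$ copies of $\FF_p[[t]]$. In this product, the zero set of a nonzero polynomial is closed and nowhere dense. The set $\rho(a)+\rho(b)\FF_p[[t]]$ is open. By Baire's theorem we can thus choose $u=a+\lambda b$ such that, for every $q$, the components of level $q$ of $\rho(u)$ are algebraically independent over $\rho(K)$.

Since $\rho$ commutes with taking components, the components of level $q$ of $u$ generate over $K$ a field contained in $O_\fp$. These fields increase with $q$, and their union is admissible.
\end{proof}

\begin{prop}\label{prop:lambda}
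There are a subring $\Lambda\subset O$ with $p$-basis $t$ and $\Lambda\cap\fp=0$, and an element $\pi\in\Lambda\cap(\varpi+tO)$, such that $\Lambda[1/t]$ and $\Lambda[1/\pi]$ are principal ideal domains with intersection $\Lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:generic}, some admissible field contains an element $\pi=\varpi+\lambda t$. We enlarge it to an admissible field $K$ such that $\Lambda=K\cap O$ has the following properties:
\begin{enumerate}
\item[(a)] any nonzero $f_1,f_2\in\Lambda$ can be written as $f_i=cg_i$ in $\Lambda$, with $g_1,g_2$ coprime;
\item[(b)] if $g_1,g_2\in\Lambda$ are coprime, then $(g_1,g_2)\Lambda$ contains powers of $t$ and of $\pi$.
\end{enumerate}
To achieve (a) for one pair, write $f_i=cg_i$ in $O$ and use the lemma to adjoin an element $c(1+\lambda t)$. The enlarged field then contains both $g_i(1+\lambda t)^{-1}$. To achieve (b) for one pair, let $\gamma$ be a power of $t$ or of $\pi$ with $\gamma=a_1g_1+a_2g_2$ in $O$, and adjoin an element $u=a_1+\lambda g_2$. The enlarged field then contains $(\gamma-ug_1)/g_2=a_2-\lambda g_1\in O$. Both properties persist for the given pair under further enlargement. There are only countably many pairs at each stage, so a countable increasing union produces $K$.

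The components of an element of $\Lambda$ lie both in $K$ and in $O$, so $t$ is a $p$-basis of $\Lambda$. Clearly $\Lambda\cap\fp=0$. A nonzero $f\in\Lambda$ is a unit exactly when $\rho(f)$ has $t$-adic order zero. It follows that each nonzero nonunit is a product of irreducible elements.

If $f$ is irreducible and does not divide $f'\in\Lambda$, then $f$ and $f'$ are coprime by (a). By (b), $f$ therefore generates a maximal ideal or the unit ideal in each of $\Lambda[1/t]$ and $\Lambda[1/\pi]$. So all prime ideals of these two rings are principal, and both are principal ideal domains. Finally, $\pi$ is nonzero in the domain $O/tO=V$. Hence $O[1/t]\cap O[1/\pi]=O$, which gives the last assertion.
\end{proof}

\begin{con}\label{con:dedekind}
Let $X_2=\spec\Lambda[1/t]\cup\spec\Lambda[1/\pi]\subset\spec\Lambda$. This is a regular Noetherian $F$-finite scheme of dimension one with $\Gamma(X_2,\cO)=\Lambda$. Denote its function field by $k$.

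Put $H_0=(V/\varpi^2)[[t]]$ and $H=H_0[1/t]$, with the topology in which the $t^jH_0$ form a basis of neighborhoods of zero. A distinguished polynomial maps to a power of $t$ plus a nilpotent, hence to a unit of $H$. So $\Lambda\to H$ extends to a ring map $\iota:k\to H$. We record two properties.
\begin{enumerate}
\item For each divisor $\Delta$ on $X_2$ there is $d\ge0$ with $\iota\big(\Gamma(X_2,\cO(\Delta))\big)\subset t^{-d}H_0$. Indeed, these sections lie in $g^{-1}\Lambda$ for any nonzero $g\in\Lambda$ vanishing to sufficiently high order on the support of $\Delta$.
\item The element $\iota(\pi)$ has constant coefficient $\varpi$, so it does not lie in the closed subfield $\FF_p((t))\subset H$.
\end{enumerate}
\end{con}

\begin{thm}\label{thm:dedekind}
The morphism $X_2\to\spec\FF_p[[s]]$ given by $s\mapsto0$ has no $L$-smooth factorization.
\end{thm}

\begin{proof}
Suppose that $X_2\to T\to\spec\FF_p[[s]]$ is one. Then $T$ is regular, and we may assume it integral. Let $\eta$ be the generic point of $X_2$. As $s$ is a nonzerodivisor in $\cO_{T,\eta}$ with regular quotient, it extends to a regular system of parameters $s,z_1,\dots,z_r$. Lift $t$ and $\pi$ to elements $t$ and $\tilde\pi$ of $\cO_{T,\eta}$. Choose an affine neighborhood $\spec D$ of $\eta$ such that $t^{\pm1},\tilde\pi\in D$ and $(t,s,z)$ is a $p$-basis of $D$.

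We first bound the poles of components. Let $\kappa_\alpha$ be the maps on $\Frac D$ taking the components of level $p$. The sheaves $\kappa_\alpha(\cO_T)$ are coherent, because $T$ is $F$-finite, and they lie in $\cO_T$ over $\spec D$. So they all lie in $\cO_T(\Delta)$ for an effective divisor $\Delta$ whose support is the whole codimension one part of $T\smallsetminus\spec D$. Put $M_j=\Gamma(T,\cO_T(j\Delta))$. By normality $D=\bigcup_jM_j$, and $\kappa_\alpha(a^ph)=a\kappa_\alpha(h)$ gives
\[
\kappa_\alpha(M_j)\subset M_{\lceil j/p\rceil+1}.
\]
Hence for each $h\in D$ there is a power $q(h)$ of $p$ such that all components of $h$ of level $q\ge q(h)$ lie in $M_3$. The divisor $\Delta$ avoids $\eta$. By Construction \ref{con:dedekind}(1), there is $d\ge0$ with $\iota(h'(\eta))\in t^{-d}H_0$ for all $h'\in M_3$.

Using the coefficient field containing $t$, write $\widehat\cO_{T,\eta}/(z)=k[[s]]$. Let $\sum_ja_js^j$ be the image of $h\in D$ in this ring. For $q>j$ we have
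\[
a_j=\sum_{0\le i<q}t^i\,h_{i,j,0}(\eta)^q,
\]
where $h_{i,j,0}$ is the component of level $q$ belonging to $t^is^j$. The least $q\ge q(h)$ with $q>j$ is at most $q(h)+pj$. We conclude that
\[
\iota(a_j)\in t^{-d(q(h)+pj)}H_0.
\]
For every $m>dp$, the formula $\phi_m(h)=\sum_j\iota(a_j)t^{mj}$ therefore defines a ring map $\phi_m:D\to H$, and $\phi_m(h)$ tends to $\iota(h(\eta))$ as $m\to\infty$. We have $\phi_m(t)=t$ and $\phi_m(z_i)=0$, and $\phi_m(g(s))=g(t^m)$ for all $g\in\FF_p[[s]]$.

It follows that the Noetherian ring $D_m=\phi_m(D)$ contains the field $k_0=\FF_p((t))$. From $D=D^p[t,s,z]$ we get $D_m=k_0[D_m^p]$. Reduction of coefficients is a $k_0$-algebra map $H\to k_0$; let $J$ be its kernel on $D_m$. Then
\[
k_0\oplus J=D_m=k_0[D_m^p]\subset k_0\oplus J^2.
\]
So $J=J^2$, and since $D_m$ is Noetherian, $J$ is generated by an idempotent $\varepsilon$. Comparing coefficients in $\varepsilon^p=\varepsilon$ shows that $\varepsilon$ is a constant series. It is thus an idempotent in the maximal ideal of $V/\varpi^2$, and $\varepsilon=0$.

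Hence $D_m=k_0$ for all $m>dp$. But then $\iota(\pi)=\lim_m\phi_m(\tilde\pi)$ lies in $k_0$, contradicting Construction \ref{con:dedekind}(2).
\end{proof}

\end{document}
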